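# Energy–Morawetz estimates for the Teukolsky system in the energy class, on perturbations of Kerr that need not decay in time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The proof of the nonlinear stability of subextremal Kerr in [S2] rests on an energy–Morawetz estimate for the Teukolsky wave/transport system on perturbations of Kerr.

**Previous results.** On exact Kerr, such estimates are due to Ma [Ma] and Dafermos–Holzegel–Rodnianski [DHR] for $|a|\ll M$. For the homogeneous equation with $|a|<M$ they are due to Shlapentokh-Rothman and Teixeira da Costa [ST]; see also Millet [Mi].

On perturbations of Kerr with $|a|<M$, the best results are those of Ma–Szeftel [MS2] and, with a spacelike outer boundary, the main estimate of Szeftel [S1, §4.3.1]. They hold after commuting with 11 derivatives for spin $+2$ and 14 derivatives for spin $-2$, and [S2] extends them to higher orders. They require the perturbation to decay like $\tau^{-1-c}$ with $c>0$. The scalar analogue [MS1] needs one commutation. Slower polynomial decay is allowed by Lindblad–Tohaneanu [LT], for scalar waves with $|a|\ll M$, and by Hintz [H1, H2], with a loss of derivatives.

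**What is new.** For all $|a|<M$ and both spins we prove the following.

1. The estimate holds in the basic energy class, with **no commutation** (Theorem 1). In the setting of [S1] it then holds at every order $0\le k\le14$ (Corollary 2).
2. **No time decay** of the perturbation is needed in bounded regions. Only its time derivative must be integrable, and only near trapping. One term in the norm of [S1] also needs square integrability there.
3. The condition on the time derivative **cannot be dropped**. The estimate fails for a perturbation that is $O(\tau^{-1})$ with all derivatives (Proposition 3).
4. For spin $-2$ the estimate closes without the auxiliary horizon quantities $\nabla_4^p\underline A$ and the extra initial-data term of [S1]. Theorem 1 uses neither the vacuum equations nor the dominance condition $r_*\simeq\epsilon_0^{-1}\tau_*^{1+\delta_{dec}}$.

These are linear results, and we do not strengthen the nonlinear theorem of [S2]. The proof of Theorem 1 uses none of the estimates of [MS2, S1]. Its inputs are the Kerr null geodesic flow and mode stability. It argues by compactness, so the constants are not explicit.

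We borrow several ideas:

- commutation with defining functions of the stable and unstable manifolds [WZ, D2, H1];
- propagation through trapping by conservation [DV];
- weighted null multipliers [DR];
- the reduction to a stationary outgoing problem [MST];
- the use of the transport equations to handle the couplings [Ma, MS2].

## 2. Setting and results

### The system

Fix $|a|<M$, $s\in\{2,-2\}$ and $0<\delta\le1/3$. Put $\Delta=r^2-2Mr+a^2$, with roots $r_\pm$, and $q=r+ia\cos\theta$.

We use the normalized coordinates $(\tau,r,\theta,\varphi)$ of [S1, §2.3.1], and write $x\in\mathbb R^3$ for the point with polar coordinates $(r,\theta,\varphi)$. The Kerr metric $g_K$ is smooth on $r\ge r_0$, where $r_-<r_0<r_+$, and the level sets of $\tau$ are spacelike. The coordinates are Boyer–Lindquist on an interval $I=[r_1,10M]$, $r_1>r_+$, whose interior contains all trapped radii.

Components refer to the frame $\partial_\tau,\partial_r,\partial_A$, where $\partial_1,\partial_2$ are Euclidean orthonormal and tangent to the spheres. The indices $i,j$ range over $r,A$. For large $r$,
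$$g_K^{-1}=\partial_r^2-2\partial_r\partial_\tau+\textstyle\sum_A\partial_A^2+O(r^{-1}),\qquad g_K^{\tau\tau}\simeq-r^{-2}.$$

The unknowns are sections of the spin-2 line bundle of the round sphere, viewed as a subbundle of the trivial bundle $\mathbb C^9$. Its standard connection is written $\partial$, with angular part $\partial_S$. The horizontal connection of Kerr is $\partial+ib^K$, with $b^K=O(r^{-2})$ real and stationary.

A *perturbation* consists of a metric, a connection and a vector field,
$$g^{-1}=g_K^{-1}+h,\qquad\nabla=\partial+i(b^K+b),\qquad L=L_K+l,$$
with $h,b,l$ real and smooth. Here $L_K$ is the principal null vector $e_3$ if $s=2$ and $e_4$ if $s=-2$, normalized as in [S1].

The system [S1, §4.2.4] for $\phi=(\phi_0,\phi_1,\phi_2)$ is
$$P_p\phi_p:=\Big(\Box_{g,\nabla}-\frac{4ia\cos\theta}{|q|^2}\nabla_\tau-\frac{V_p}{|q|^2}\Big)\phi_p=C_p[\phi]+N_p,\qquad p=0,1,2,\tag{W}$$
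$$\nabla_L(a_p\phi_p)=\iota\,a_p\phi_{p+1}+T_p,\qquad p=0,1.\tag{T}$$
Here $V_0=2$, $V_1=V_2=4$ and $a_p=r(\bar q/q)^{s/2}(r^2/|q|^2)^{p-2}$. Also $\iota=|q|^{-2}$ if $s=2$, and $\iota=\Delta|q|^{-4}$ if $s=-2$.

The couplings are those of [S1]. Their coefficients are smooth and independent of $\tau,\varphi$, and
$$\begin{aligned}C_0&=O(r^{-3})\phi_1+O(r^{-3})\nabla_{\mathcal X}^{\le1}\phi_0,\\ C_1&=O(r^{-3})\phi_2+O(r^{-3})\nabla_{\mathcal X}^{\le1}\phi_1+O(r^{-2})\nabla_{\mathcal Z}^{\le1}\phi_0,\\ C_2&=c'\phi_2+c''\nabla_{\mathcal Z}\phi_1+O(r^{-2})(\phi_0,\phi_1).\end{aligned}$$
The coefficients $c'=O(r^{-3})$ and $c''=O(r^{-2})$ are real. We have $\mathcal Z=\partial_\varphi+a\partial_\tau$, and $\mathcal X=O(r)\partial_A+O(1)\partial_\tau$ is horizontal in Kerr.

We use one further property [S1, §4.3.4, Step 2]. On Kerr, if $N_0=T_0=0$, then
$$U=|q|^4\phi_0\quad(s=2),\qquad U=|q|^4\Delta^{-2}\phi_0\quad(s=-2,\ r\ne r_+)\tag{1}$$
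solves the Teukolsky equation in the horizon-regular tetrad.

### Hypotheses and norms

We work on $\Omega=\{\tau_1\le\tau\le\tau_2,\ r_0\le r\le\varsigma(\tau)\}$ with $-2\le\varsigma'\le-3/4$. The outer boundary is $\Sigma_*=\{r=\varsigma(\tau)\}$.

Let $0\le\mu(\tau)\le1$ with $\int\mu\,d\tau\le1$. Put $w=\mu^{1/2}+r^{-1}$ and $\mathfrak d=(\partial_\tau,r\partial_r,r\partial_S)$.

**(H1)** The derivatives of $h,b,l$ of order at most 14 in $(\tau,x)$ are bounded by $\epsilon$.

**(H2)** For $r\ge13M$,
$$|\mathfrak d^{\le1}h^{\tau\tau}|\le\epsilon r^{-2},\qquad|\mathfrak d^{\le1}(h^{\tau i},h^{AB})|\le\epsilon r^{-1}w,\qquad|\mathfrak d^{\le1}h^{ri}|\le\epsilon w^2,$$
$$|\mathfrak d^{\le1}b_r|\le\epsilon r^{-2}w,\qquad|\mathfrak d^{\le1}(b_\tau,b_A)|\le\epsilon r^{-1}w^2.$$
Moreover $|l^\tau|\le\epsilon r^{-1}$ and $|l^i|\le\epsilon w^2$ if $s=2$, while $|l^\tau|\le\epsilon r^{-2}$ and $|l^i|\le\epsilon r^{-1}$ if $s=-2$.

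**(H3)** $\displaystyle\int\sup_{r\in I}\big(|\partial_\tau h|+|\partial_\tau b|\big)\,d\tau\le\epsilon$.

For one refinement we also use

**(H4)** $\displaystyle\int\|h(\tau)\|_{C^{14}(r\in I)}^2\,d\tau\le\epsilon^2$.

For example, (H1)–(H3) allow every small stationary perturbation with compact support in $x$, with no symmetry. They also allow its product with $1/\log(2+\tau)$ for $\tau\ge0$.

Define the densities
$$\mathfrak e=|\partial_r\phi|^2+|\partial_S\phi|^2+r^{-2}(|\partial_\tau\phi|^2+|\phi|^2),\qquad\mathfrak f=\mathfrak e+|\partial_\tau\phi|^2.$$
Integrals of densities are over $\Omega$ with measure $d\tau\,dx$ unless indicated. The norm $\|\cdot\|$ is that of $L^2(dx)$, and norms are integrated in $\tau$. With $dS$ the measure of the unit sphere, put
$$\mathbf E(\tau)=\int\mathfrak e\,dx,\qquad\mathbf F=\int_{\{r=r_0\}\cup\Sigma_*}\mathfrak f\,r^2d\tau\,dS,$$
$$\mathbf M=\int_{r\notin I}\big(r^{-1-\delta/2}\mathfrak f+r^{-1}|\partial_S\phi|^2\big)+\int r^{-3}|\phi|^2,$$
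$$\mathbf D=\mathbf E(\tau_1)+\int r^{1+\delta}|N|^2+\int r^{\delta-1}|\partial^{\le1}T|^2+\int_{r\in I}|N_2||\partial_\tau\phi_2|.$$

### Results

**Theorem 1.** There are $\epsilon_1,R_*,C>0$, independent of $\tau_1,\tau_2,\mu,\varsigma$, with the following property. Assume (H1)–(H3) with $\epsilon\le\epsilon_1$, and $\varsigma\ge R_*$. Then every smooth solution of (W), (T) on $\Omega$ satisfies
$$\sup\mathbf E+\mathbf F+\mathbf M+\int_{r\in I}\big(|\partial\phi_0|^2+|\partial\phi_1|^2\big)+\int\|\phi_2\|^2_{H^{1/2}(r\in I)}\le C\,\mathbf D.$$
If (H4) also holds, then $\int_{r\in I}|\partial_r\phi_2|^2\le C\,\mathbf D$.

By absorption into $\sup\mathbf E$, the last term of $\mathbf D$ may be replaced by $\|N_2\|^2_{L^1_\tau L^2(r\in I)}$.

**Corollary 2.** Under the assumptions and with the norms of [S1, §4.2], for $s=\pm2$ and **every** $0\le k\le14$,
$$\sum_p\mathbf{EMF}^{(k)}_\delta[\phi_p]\lesssim\sum_p\Big(\mathbf E^{(k)}[\phi_p](\tau_1)+\mathcal N^{(k)}_\delta[\phi_p,N_p]\Big)+\int r^{\delta-1}|\mathfrak d^{\le k+1}T|^2.$$

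**Proposition 3.** For $a=0$ there are arbitrarily small perturbations on $\tau\ge1$, supported in $r\in I$ and $O(\tau^{-1})$ with all derivatives, for which $\sup\mathbf E\le C\mathbf D$ fails for every constant $C$ independent of $\tau_2$. They satisfy (H1), (H2) and (H4).

## 3. Estimates at trapping

### Calculus and half-waves

We use pseudodifferential operators in $x$, with $\tau$ as a parameter. Symbols are homogeneous for $|\xi|\ge1$ and independent of $x$ for large $x$. All symbols below are uniformly bounded in $C^{10}$ on $|\xi|=1$.

This regularity suffices for boundedness and for the one- and two-term expansions we use, which involve orders in $[-1,1]$ and target spaces $H^t$ with $|t|\le1$. Indeed, $\operatorname{Op}(c)$ has Fourier kernel $\hat c(\eta-\xi,\xi)$, and Taylor expansion in the second variable followed by Schur's test requires weights at most $\langle\eta-\xi\rangle^6$. Two-term expansions of adjoints are needed only for symbols smooth in $\xi$. Gårding's inequality for strictly positive symbols follows by taking square roots.

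Let $\rho\,d\tau\,dx$ be the volume form of $g$. For a section $\psi$ and $\chi\in C_c^\infty(r_0,\infty)$, put
$$v=(\rho|g^{\tau\tau}|)^{1/2}\chi(r)\psi,\qquad\mathcal R=\|P_p(\chi\psi)\|+\|v\|.$$
The first-order term of $P_p$ is $i$ times a real vector field, so it can be absorbed into the metric connection. Extend that connection to $\mathbb C^9$, and extend the coefficients beyond $\operatorname{supp}\chi$. Completing the square gives
$$(\Pi^2-Q)v=O_{L^2}(\mathcal R),\qquad\Pi=-i\partial_\tau-B.$$
Here $B,Q$ are symmetric spatial differential operators. Their principal symbols $\beta,\sigma^2$ are scalar and defined by $g^{-1}(\xi,\xi)=|g^{\tau\tau}|(\sigma^2-(\xi_\tau-\beta)^2)$.

Adding a symmetric term of order zero to the symmetrization of $\operatorname{Op}(\sigma)$, we obtain a symmetric $S$ with $S^2-Q$ bounded on $L^2$. Define
$$H_\pm=\partial_\tau-\{\beta\pm\sigma,\cdot\},\qquad\kappa=H_\pm\sigma/\sigma,\qquad u_\pm=\Pi v\pm Sv-\tfrac i2\operatorname{Op}(\kappa)v.$$
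The symbol $\kappa$ is the same for both signs, and $\|u_+\|+\|u_-\|+\|v\|\simeq\|\partial^{\le1}v\|$.

Since $[\Pi,S]=-i\operatorname{Op}(\kappa)S$ modulo a bounded operator, the terms coupling $u_+$ to $u_-$ cancel. We get
$$\partial_\tau u_\pm=i(B\pm S)u_\pm+\tfrac12\operatorname{Op}(\kappa)u_\pm+O_{L^2}(\mathcal R).\tag{2}$$
We often drop the sign. For a real scalar symbol $c$ of degree zero, $u_c=\operatorname{Op}(c)u$ satisfies
$$\partial_\tau u_c=i(B\pm S)u_c+\operatorname{Op}\big((H+\tfrac\kappa2)c\big)u+O_{L^2}(\mathcal R+\|u\|_{H^{-1}}).\tag{3}$$
Finally, $\|\partial_\tau^2v\|_{H^{-2}}\lesssim\|\partial_\tau v\|_{H^{-1}}+\mathcal R$. Integration by parts in $\tau$ therefore gives
$$\int\|u\|_{H^{-1}}^2\lesssim\int\|v\|\mathcal R+\sup_\tau\|v\|\|\partial_\tau v\|.\tag{4}$$

### The Kerr flow

Let $H_0$ be the field $H$ for Kerr and $\Phi_t$ its flow. Let $e=\sigma\pm\beta$, computed for Kerr, be the conserved energy. Sets in phase space are taken modulo dilations. We use the following known facts; see [D1, §3.2] and the description of the flow in [H2].

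**(K1)** The trapped set $\Gamma$ is a compact manifold on which $\xi_r=0$ and $e>0$. Near it there are smooth functions $y_1,y_2$ of degree zero with
$$\Gamma=\{y_1=y_2=0\},\quad\{y_1,y_2\}>0,\quad H_0y_1=-\nu_1y_1,\quad H_0y_2=\nu_2y_2,\quad\nu_i>0.$$
The differential of $\Phi_t|_\Gamma$ grows subexponentially.

**(K2)** Every backward orbit in $r>r_0$ does one of three things:

- (i) it escapes to $r=\infty$;
- (ii) it converges to the conormal bundle of the horizon, with $|\xi|\to\infty$;
- (iii) it converges to $\Gamma$.

Cases (i) and (ii) are open, and the convergence in them is locally uniform. In case (iii), an orbit outside $\Gamma$ moves forward strictly monotonically in $r$, either to infinity or into the black hole.

**Lemma 4.** On a fixed neighbourhood of $\Gamma$, for small $\epsilon$, there are functions $Y_i=y_i-z_i(\tau,\cdot)$ with
$$HY_1=-\tilde\nu_1Y_1,\qquad HY_2=\tilde\nu_2Y_2,\qquad\|\tilde\nu_i-\nu_i\|_{C^{11}}\lesssim\epsilon.$$
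The function $z_*(\tau)=\sum_i\|z_i(\tau)\|_{C^{13}}$ is $O(\epsilon)$. Under (H4), $\int z_*^2\,d\tau\lesssim\epsilon^2$.

*Proof.* Let $\mathcal W=\{y_1=0,\ |y_2|\le\rho_0\}$, which is backward invariant for Kerr. Linearized at $z=0$, the Kerr flow sends the graph $y_1=z$ over $\mathcal W$ to the graph of $m_t\cdot z\circ\Phi_{-t}$, where $0<m_t\le\exp(-t\min\nu_1)$.

At points of $\Gamma$, the differential of $\Phi_{-t}|_{\mathcal W}$ is triangular, subexponential along $\Gamma$ and contracting in $y_2$. It is therefore subexponential. We can thus fix $t_0$, and then $\rho_0$, so that
$$m_{t_0}\,\|d(\Phi_{-t_0}|_{\mathcal W})\|^j\le\tfrac14\quad\text{on }\mathcal W,\qquad0\le j\le13.$$
By the chain rule, the linearized map at time $t_0$ has norm at most $1/2$ for the norm $\|z\|_*=\sum_{j\le13}\eta^j\sup|d^jz|$, if $\eta$ is small.

Over a time interval $J$ of length $t_0$, the perturbed flow differs from the Kerr flow by $O(\epsilon_J)$ in $C^{13}$, where $\epsilon_J=\int_J\|h\|_{C^{14}(r\in I)}$. The map induced on the base of a small graph is $C^{13}$-close to the Kerr map. The same chain-rule bound therefore shows that the image is a graph $z'$ over $\mathcal W$ with
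$$\|z'\|_*\le\tfrac34\|z\|_*+C\epsilon_J.$$
At intermediate times the image is a graph over a slightly smaller base, of norm $O(\|z\|_*+\epsilon_J)$.

Start from $z_1(\tau_1)=0$ and iterate. Young's inequality for sequences gives both bounds on $z_1$. Since $HY_1$ vanishes on $\{Y_1=0\}$, division by $Y_1$ gives $\tilde\nu_1$. For $Y_2$, run the same argument backward from $\tau_2$. ∎

### The trapped estimate

Fix $\chi_0\in C_c^\infty(r_+,11M)$ equal to 1 near $I$. For each sign fix a symbol $c_0$ of degree zero that vanishes near $\Gamma$ and equals 1 outside a sufficiently small neighbourhood of $\Gamma$. With $u_\pm$ built from $\chi_0$, put
$$\mathbf O[\psi]=\sum_\pm\int\|\operatorname{Op}(c_0)u_\pm\|^2,$$
$$\mathbf Q[\psi]=\mathbf O[\psi]+\sup_\tau\|\partial^{\le1}v\|^2+\int\mathcal R^2.$$

**Lemma 5.** For small $\epsilon$,
$$\int\|v\|_{H^{1/2}}^2\lesssim\mathbf Q[\psi],\qquad\int\|\partial_rv\|^2\lesssim\mathbf Q[\psi]+\int z_*^2\|\partial^{\le1}v\|^2.\tag{5}$$
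If $c$ has degree zero and vanishes near $\Gamma$, then $\int\|\operatorname{Op}(c)u\|^2\lesssim_c\mathbf Q[\psi]$, provided $\epsilon$ is small depending on $c$.

*Proof.* By (4), $\int\|u\|^2_{H^{-1}}\lesssim\mathbf Q$.

Let $\chi_1$ be a cutoff supported close to $\Gamma$ and equal to 1 near $\operatorname{supp}(1-c_0)$. Let $\varrho=(e/\sigma)^{1/2}$, computed for Kerr. Since $H_0e=0$, we have $(H+\kappa/2)\varrho=O(\epsilon)$. Hence the symbols $c_i=\varrho\chi_1Y_i$, $i=1,2$, satisfy
$$(H+\tfrac\kappa2)c_i=(-1)^i\nu_i'c_i+\varrho Y_iH\chi_1,\qquad\nu_i'=\nu_i+O(\epsilon).$$
Extend $\nu_i'$ to a strictly positive symbol. The last term is supported where $c_0=1$.

Pair (3) with $u_{c_i}$, apply Gårding's inequality and integrate in $\tau$. For both values of $i$ this gives $\int\|u_{c_i}\|^2\lesssim\mathbf Q$.

For a large constant $C$, the symbol $|\xi|\{c_1,c_2\}+Cc_0^2$ is strictly positive. Gårding's inequality applied to the commutator gives
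$$\|u\|_{H^{-1/2}}^2\lesssim\sum_{i=0}^2\|u_{c_i}\|^2+\|u\|^2_{H^{-1}}.$$
This proves the first bound in (5).

For small $\epsilon$, a symbol vanishing near $\Gamma$ is a combination of $c_0,c_1,c_2$ with bounded symbols as coefficients. This proves the last assertion.

Finally, $\xi_r/|\xi|$ vanishes on $\Gamma$, so near $\Gamma$ it is a combination of the $y_i=Y_i+z_i$. This proves the second bound in (5). ∎

From now on,
$$\mathbf X=\sup\mathbf E+\mathbf F+\mathbf M+\sum_p\mathbf O[\phi_p],\qquad\mathbf H_p=\int_{r\in I}|\partial^{\le1}\phi_p|^2,\qquad\mathbf H_{-1}=0.$$

**Lemma 6.** For small $\epsilon$, $\ \mathbf H_0+\mathbf H_1+\sum_p\mathbf Q[\phi_p]\lesssim\mathbf X+\mathbf D$.

*Proof.* Let $p\le1$ and $\zeta\in C_c^\infty(r_0,R)$. Put
$$\mathbf B=\int_{r\le R}|\phi|^2+\sup_\tau\|\phi\|^2_{L^2(r\le R)}+\mathbf D+\epsilon^2(\mathbf X+\mathbf H_p).$$
Equation (T) gives $\int_{r\le R}|L_K\phi_p|^2\lesssim_R\mathbf B$.

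Multiply (W) by $\zeta^2\bar\phi_p$ and integrate by parts. The inverse Kerr metric is the sum of $-e_3e_4$ and its horizontal part, and one of $e_3,e_4$ is $L_K$. Writing $\partial^h$ for the horizontal derivatives, we get
$$\int\zeta^2|\partial^h\phi_p|^2\lesssim_\zeta\mathbf B^{1/2}(\mathbf X+\mathbf D+\mathbf H_p+\mathbf H_{p-1})^{1/2}.\tag{6}$$
Take $R=12M$ and $\zeta=1$ on $\operatorname{supp}\chi_0$. Since $\mathcal X$ is horizontal,
$$\mathbf Q[\phi_p]\lesssim\mathbf X+\mathbf D+\mathbf H_{p-1}+\int\zeta^2|\partial^h\phi_p|^2.$$
On $I$, the horizontal vectors, $L_K$ and $\partial_r$ span the tangent space. So (5) gives
$$\mathbf H_p\lesssim\mathbf B+\mathbf Q[\phi_p]+\int\zeta^2|\partial^h\phi_p|^2.\tag{7}$$
For small $\epsilon$ these three inequalities imply $\mathbf H_p\lesssim\mathbf X+\mathbf D+\mathbf H_{p-1}$. The bounds on all three $\mathbf Q[\phi_p]$ then follow from (W). ∎

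## 4. Estimates for large $r$

**Lemma 7.** There is $R_0$ such that the following hold for small $\epsilon$ and $\varsigma\ge2R_0$.

**(a)** $\displaystyle\sum_p\int_{r\ge R_0}r^{1+\delta}|P_p\phi_p|^2\lesssim\mathbf X+\mathbf D$.

**(b)** Uniformly in $2R_0\le R\le\min\varsigma$,
$$\int_{10M\le r\le R}r^{-1}|\partial_r\phi|^2\lesssim\mathbf X+\mathbf D+(\mathbf D+\epsilon\mathbf X)\log R.$$

**(c)** The part of $\sup\mathbf E+\mathbf F+\mathbf M$ in $r\ge R_0+1$ is at most a constant times
$$\mathbf D+\epsilon\mathbf X+\int_{R_0\le r\le R_0+1}\mathfrak f+\sum_p\int_{r\ge R_0}r^{1+\delta/2}|P_p\phi_p|^2.$$

*Proof.* Every term of $\det g^{-1}$ that contains $h^{rr}$ or $h^{rA}$ also contains $g^{\tau\tau}$ or $g^{\tau A}$. Hence (H2) gives $|\mathfrak d^{\le1}(\rho-\rho_K)|\lesssim\epsilon r^{-1}w$.

Put $G=\rho g^{-1}$, $w_\tau=r^{-1}$ and $w_i=w$. Then $G$ is the sum of three terms: the flat inverse metric, a stationary symbol of size $O(r^{-1})$, and a tensor $k$ with $|\mathfrak d^{\le1}k^{\alpha\beta}|\lesssim\epsilon w_\alpha w_\beta$.

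For $\Psi=r\phi_p$, expanding the connection gives
$$\partial_\alpha(G^{\alpha\beta}\partial_\beta\Psi)-V_pr^{-2}\Psi=r(\rho P_p\phi_p+\mathcal E),\qquad|\mathcal E|\lesssim r^{-2}\mathfrak f^{1/2}+\epsilon r^{-1}w\,\mathfrak e^{1/2}.\tag{8}$$
Divergences here refer to $d\tau\,dr\,dS$. The flat part of the operator is $-\underline L\partial_r+\Delta_S-V_pr^{-2}$, where $\underline L=2\partial_\tau-\partial_r$ and $\Delta_S$ is the Laplacian of $\partial_S$.

*Proof of (a).* Let $p\le1$. Put $(L_0,L')=(\underline L,\partial_r)$ if $s=2$, and $(L_0,L')=(\partial_r,\underline L)$ if $s=-2$.

By (T) and (H2), $L_0\Psi=(r/a_p)T_p+j$. Here $|j|\lesssim\mathfrak f^{1/2}+r\mu\,\mathfrak e^{1/2}$ if $s=2$, and $|j|\lesssim\mathfrak e^{1/2}$ if $s=-2$. Substitute this into the term $L'L_0\Psi$ of (8), keeping $L'j$ in divergence form:
$$(\Delta_S-V_pr^{-2})\Psi=\partial_\alpha(rJ^\alpha)+r(\rho P_p\phi_p+\mathcal E)+O(|\partial^{\le1}T_p|),$$
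$$|J^\tau|\lesssim r^{-1}\mathfrak e^{1/2},\qquad|J^i|\lesssim r^{-1}\mathfrak f^{1/2}+\mu\,\mathfrak e^{1/2}.$$
Multiply by $r^{\delta-1}\bar\Psi$, cut off to $r\ge R_0$, and integrate by parts. The errors are as follows.

- The bulk terms from $J$ and $\mathcal E$ are bounded by $\int(r^{2\delta-2}\mathfrak f+\mu\mathfrak e)$ over $r\ge R_0$. This is $O(\mathbf X)$ because $\delta\le1/3$.
- The terms on level sets of $\tau$ are bounded by $\sup\mathbf E$.
- On $\Sigma_*$ the integrand is at most $\mathfrak f+\mu^2r^{2\delta-2}|\phi|^2$. This contributes $O(\mathbf X)$, by the trace bound $r\int|\phi|^2dS\lesssim\mathbf E(\tau)$.

Cauchy–Schwarz on the remaining terms gives
$$\mathbf A_p:=\int_{r\ge R_0}r^{\delta-1}\big(|\partial_S\phi_p|^2+r^{-2}|\phi_p|^2\big)\lesssim\mathbf X+\mathbf D+\int_{r\ge R_0}r^{1+\delta}|P_p\phi_p|^2.$$
On the other hand, the form of $C_p$ gives, for $p\le2$,
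$$\int_{r\ge R_0}r^{1+\delta}|P_p\phi_p|^2\lesssim\mathbf X+\mathbf D+\sum_{p'<p}\mathbf A_{p'}.$$
Induction on $p$ proves (a).

*A multiplier identity.* Let $\mathcal V=f_1(r)\partial_r+f_2(r)\underline L$ with $|f_i|+r|f_i'|\le n(r)$. Multiply (8) by $-2\overline{\mathcal V\Psi}$ and take real parts. The flat operator produces a divergence and the bulk term
$$f_1'|\partial_r\Psi|^2-f_2'|\underline L\Psi|^2+\Big(\frac{2(f_1-f_2)}r-f_1'+f_2'\Big)\big(|\partial_S\Psi|^2+V_pr^{-2}|\Psi|^2\big).\tag{9}$$
By the decomposition of $G$, all other bulk terms contribute
$$O\Big(\int n\,\big(|P_p\phi_p|\,\mathfrak f^{1/2}+r^{-2}\mathfrak f+\epsilon\mu\,\mathfrak e\big)\Big).\tag{10}$$

The boundary terms are the usual energy fluxes of $\Psi$ for the metric $g$, with a positive potential. They are nonnegative when $\mathcal V$ is future causal. When $\mathcal V$ is uniformly timelike, they are comparable to $r^2\mathfrak f$ on $\Sigma_*$. They are then also comparable to $r^2\mathfrak e$ on level sets of $\tau$, since $g^{\tau\tau}\simeq-r^{-2}$. In these two comparisons the densities are those of $\phi_p$.

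*Proof of (c).* Take $f_1=2-r^{-\delta/2}$ and $f_2=1+r^{-\delta/2}$, cut off in $[R_0,R_0+1]$. For large $R_0$, (9) controls $r^2$ times the density of $\mathbf M$, and it absorbs the term $r^{-2}\mathfrak f$ in (10).

*Proof of (b).* Take $f_1=\log r$ up to $R$, constant beyond $2R$, with $0\le f_1'\le1/r$. Take $f_2=f_1/r$, and use the same cutoff. Then $\mathcal V$ is future causal, because $g_{rr}=O(r^{-2})$ and $g_{r\tau}\simeq-1$.

The terms of (9) involving $f_1$ are nonnegative and include $r^{-1}|\partial_r\Psi|^2$ on $r\le R$. The terms involving $f_2$ are of the type (10). Since $n\lesssim\log\min(r,R)$, part (a) bounds (10) by $\mathbf X+\mathbf D+\epsilon\mathbf X\log R$. The initial flux is $O(\mathbf D\log R)$. ∎

## 5. The estimate up to a compact error

**Proposition 8.** There is $R_1$ such that, if $\epsilon$ is small and $\min\varsigma$ is large,
$$\mathbf X\lesssim\mathbf D+\int_{r\le R_1}|\phi|^2.$$

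*Proof.* Suppose not. Then there is a sequence of domains, perturbations and solutions with
$$\epsilon\to0,\quad\min\varsigma\to\infty,\quad\mathbf X=1,\quad\mathbf D\to0,\quad\int_{r\le R}|\phi|^2\to0\ \text{ for every }R.$$
Since $\mathbf E\le1$ and $\mathbf E(\tau_1)\to0$, integration over unit time intervals also gives $\sup_\tau\|\phi\|_{L^2(r\le R)}\to0$.

"Locally" will mean on compact intervals of $r>r_0$. We prove the following by induction on $p$.

> **Claim.** Locally, the energy of $\phi_p$ tends to zero uniformly in $\tau$. Its spacetime $H^1$ norm tends to zero locally outside $I$. Moreover $\mathbf Q[\phi_p]\to0$, and $\mathbf H_p\to0$ if $p\le1$.

Assume the claim for smaller indices. By (W), (6) and Lemma 6, $P_p\phi_p\to0$ locally in spacetime $L^2$.

**Step 1: defect measures.** Build $u_\pm$ from $\phi_p$ and any cutoff $\chi$. By (4), $\int\|u\|^2_{H^{-1}}\to0$. Applying (2) on unit time intervals gives $\sup_\tau\|u\|_{H^{-1}}\to0$. By Lemmas 5 and 6, $\int\|\operatorname{Op}(c)u\|^2$ is bounded whenever $c$ vanishes near $\Gamma$.

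Choose an arbitrary time $t\in[\tau_1,\tau_2]$ for each member of the sequence. The construction of defect measures [G] and a diagonal argument give, along a subsequence, nonnegative Radon measures
$$\langle\mathsf m,c\rangle=\lim\int_{\tau_1}^t\langle\operatorname{Op}(c/\sigma)u,u\rangle\,d\tau,\qquad\langle\mathsf n,c\rangle=\lim\langle\operatorname{Op}(c/\sigma)u,u\rangle(t).$$
Here $c$ has degree one and compact support, and $\chi=1$ near that support. The measure $\mathsf m$ is defined off $\Gamma$, and $\mathsf n$ is defined everywhere.

Use (3) to differentiate $\langle u_{c'},u_{c''}\rangle$, for degree-zero symbols supported off $\Gamma$. All errors tend to zero. In particular, $[P_p,\chi]\phi_p$ is supported away from the symbols, so it pairs with $\|u\|_{H^{-1}}$. Since $\kappa=H\sigma/\sigma$, we obtain
$$\langle\mathsf m,H_0c\rangle=\langle\mathsf n,c\rangle\qquad\text{off }\Gamma.\tag{11}$$
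Thus $\langle\mathsf m,c\circ\Phi_{t'}\rangle$ is nondecreasing in $t'\ge0$ when $c\ge0$. If it vanishes for some $t'>0$, then $\langle\mathsf m,c\rangle=\langle\mathsf n,c\rangle=0$.

We also need the limits of quadratic forms. Let $k$ be a stationary symmetric tensor, compactly supported in $r>r_0$ away from the trapped radii. Then
$$\lim\int_{\tau\le t}k^{\alpha\beta}\partial_\alpha\phi_p\overline{\partial_\beta\phi_p}\,\rho=\frac14\sum_\pm\Big\langle\mathsf m_\pm,\frac{k(\xi,\xi)}{|g_K^{\tau\tau}|\sigma}\Big\rangle,\qquad\xi_\tau=\beta\pm\sigma.\tag{12}$$
To see this, choose $\chi$ supported away from the trapped radii and write
$$\partial_\alpha v=\tfrac i2\sum_\pm\pm\operatorname{Op}(\xi_\alpha/\sigma)u_\pm+O_{L^2}(\|v\|).$$
By (2), a cross term $2i\langle\operatorname{Op}(c)u_+,u_-\rangle$ is the $\tau$-derivative of $\langle\operatorname{Op}(c/\sigma)u_+,u_-\rangle$, up to errors containing a factor $\|u\|_{H^{-1}}$. So the cross terms vanish in the limit.

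**Step 2: nothing comes from the horizon or from infinity.** Let $c\ge0$ have small support.

In case (ii) of (K2), $(c\circ\Phi_{t'})/\sigma\to0$ uniformly as $t'\to\infty$, and the supports stay in a fixed compact set disjoint from $\Gamma$. Monotonicity gives $\langle\mathsf m,c\rangle=0$.

In case (i), the backward orbits are incoming at large $r$, where $|\xi_r|\simeq|g_K^{\tau\tau}|\sigma\simeq e$. For large $t_0$, the supports of $c\circ\Phi_{jt_0}$, $j\ge1$, are disjoint and lie in $r\simeq j$. Also $c\circ\Phi_{jt_0}\lesssim e$. By (12) and Lemma 7(b),
$$\sum_j\frac1j\langle\mathsf m,c\rangle\le\sum_j\frac1j\langle\mathsf m,c\circ\Phi_{jt_0}\rangle<\infty.$$
So again $\langle\mathsf m,c\rangle=0$.

By (11), $\mathsf n$ also vanishes on these two open sets. Both measures are therefore supported on orbits of type (iii), where $e>0$.

**Step 3: nothing is created at the trapped set.** Choose $\zeta(r)$ supported in $I$, equal to 1 on an open interval containing the trapped radii, and monotone on either side. By (K2), $H_0\zeta\le0$ on the supports of the measures.

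Multiply (W) by $\zeta\,\overline{\partial_\tau\phi_p}\,\rho$ and take real parts. If $p=2$, include the real potential $c'$ in the operator. Up to a term $O(|\partial_\tau h|)\phi_p$, the operator comes from a real Lagrangian whose coefficients are functions of $x,h,b$. By (H3), the error in energy conservation is therefore $O(\epsilon\sup\mathbf E)$.

For $p\le1$ the source term tends to zero, because $P_p\phi_p\to0$ and $\mathbf H_p$ is bounded. For $p=2$ there are three kinds of source terms.

- The term with $N_2$ is $O(\mathbf D)$.
- The terms of order zero in $\phi_0,\phi_1$ tend to zero after an integration by parts in $\tau$.
- In the term with $c''\mathcal Z\phi_1$, substitute $\phi_2=\iota^{-1}L\phi_1+O(1)\phi_1+O(1)T_1$, which follows from (T).

In the last case the coefficient $c''/\iota$ is real. Modulo $O(|\partial^{\le1}\phi_1|^2)$,
$$2\operatorname{Re}\big(\mathcal Z\phi_1\overline{\partial_\tau L\phi_1}\big)=\partial_\tau\operatorname{Re}\big(\mathcal Z\phi_1\overline{L\phi_1}\big)+L\operatorname{Re}\big(\mathcal Z\phi_1\overline{\partial_\tau\phi_1}\big)-\mathcal Z\operatorname{Re}\big(\partial_\tau\phi_1\overline{L\phi_1}\big).$$
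So this term is bounded by $\mathbf H_1$, $\mathbf D$ and the local energy of $\phi_1$. All three tend to zero.

To leading order the energy density is $\frac12\sum_\pm(e/\sigma)|u_\pm|^2$. Applying (12) to the term containing $\zeta'$, the energy identity becomes
$$\sum_\pm\big(\langle\mathsf n_\pm,\zeta e\rangle-\langle\mathsf m_\pm,eH_0\zeta\rangle\big)=0.$$
Each of $\langle\mathsf n,\zeta e\rangle$ and $-\langle\mathsf m,eH_0\zeta\rangle$ is nonnegative. Hence $\mathsf n=0$ on $\{\zeta>0\}$, and $\mathsf m=0$ on $\{H_0\zeta<0\}$.

By (11), $\mathsf m$ is flow-invariant on $\{\zeta>0\}\setminus\Gamma$. Every orbit of type (iii) outside $\Gamma$ meets $\{H_0\zeta<0\}$ before leaving this set, so $\mathsf m$ vanishes on it. The monotonicity in Step 1 now gives $\mathsf m=\mathsf n=0$ everywhere.

The times $t$ and the subsequence were arbitrary, so the first three assertions of the claim follow. The last one follows from (6) and (7).

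**Step 4: the two ends.** Lemma 7(a) and local convergence give $\int_{r\ge R_0}r^{1+\delta/2}|P_p\phi_p|^2\to0$. By Lemma 7(c), the far part of $\mathbf X$ tends to zero.

Choose $r_0<r'<r''<r_+$. On $r\le r''$ the covector $dr$ is timelike and $r$ decreases towards the future. Apply the energy estimate to (W) with a timelike multiplier weighted by $e^{Cr}$, $C$ large, and cut off in $[r',r'']$. It bounds the part of $\mathbf X$ in $r\le r'$ by $\mathbf D+\int_{r'\le r\le r''}\mathfrak f$, which tends to zero.

Thus $\mathbf X\to0$, contradicting $\mathbf X=1$. ∎

## 6. A stationary estimate on Kerr

Write (W), (T) together as $\mathcal P\phi=(N,T)$. Let $\mathcal P_K(\omega)$ be the Kerr operator with $\partial_\tau$ replaced by $-i\omega$. For a triple $\psi(x)$ on $r>r_0$, define
$$\|\psi\|_{\mathcal Y_R}^2=\|\psi\|^2_{H^1(r<r_1)}+\|\psi\|^2_{H^{1/2}(r<11M)}+\int_{10M<r<R}\big(r^{-1}|\partial_x\psi|^2+r^{-3}|\psi|^2\big)dx.$$

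We use **mode stability** [W, AMPW], in the form of [TdC, Theorem 1.1]. It states that, for $|a|<M$, $\operatorname{Im}\omega\ge0$ and $\omega\ne0$, a separated solution of the Teukolsky equation that is smooth at the future horizon and outgoing at infinity vanishes in $r>r_+$.

**Lemma 9.** If $\operatorname{Im}\omega\ge0$, $\mathcal P_K(\omega)\psi=0$ and $\|\psi\|_{\mathcal Y_\infty}<\infty$, then $\psi=0$.

*Proof.* By (T), it suffices to show that $W=|q|^4\psi_0$ vanishes. We may fix the azimuthal number $m$. Put
$$K=(r^2+a^2)\omega-am,\qquad d=r_+-r_-,\qquad\alpha=2iK(r_+)/d,$$
so that $\operatorname{Re}\alpha\le0$.

In ingoing Kerr coordinates let $\mathsf D=\partial_r$ if $s=2$, and $\mathsf D=\partial_r-2iK/\Delta$ if $s=-2$. By the connection coefficients in [S1, §4.1.6], equation (T) divided by $\iota$ expresses $\mathsf D\psi_p$ as a smooth combination of $\psi_p$ and $\psi_{p+1}$ for $r\ne r_+$. Hence
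$$W,\ \mathsf DW,\ \mathsf D^2W\ \text{ agree off }r_+\text{ with }H^1\text{ functions near }r_+.\tag{13}$$

In normalized coordinates put $\mathcal G=r^{-3}W$ if $s=2$, and $\mathcal G=(r^2\partial_r)^2(r^{-3}W)$ if $s=-2$. By (T), $\mathcal G$ is a combination of the $r\psi_p$ with coefficients smooth in $1/r$. Hence
$$\int^\infty\big(r^{-1}|\partial_r\mathcal G|^2+r^{-9}|W|^2\big)\,dr\,dS<\infty.\tag{14}$$

*Separation of variables.* For fixed $m$, the angular operator is a bounded perturbation of a self-adjoint operator with simple eigenvalues whose gaps tend to infinity. Its Riesz projections are therefore complete [K, Theorem V.4.15a].

Suppose $W\ne0$. Apply a Riesz projection that does not annihilate it, then the highest power of the nilpotent part that does not annihilate the result, and take a component. This gives a nonzero radial function, again called $W$, satisfying (13) and (14).

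By (1), the function $U=W$ for $s=2$, or $U=\Delta^{-2}W$ for $s=-2$, solves in ingoing coordinates
$$\Delta U''+\big((1-s)\Delta'-2iK\big)U'+\big((4s-2)i\omega r-\lambda\big)U=0.\tag{15}$$
The separation constant $\lambda$ is real for real $\omega$. For $\omega=0$ it equals $(\ell+s)(\ell-s+1)$ with $\ell\ge2$. The Frobenius exponents in $y=r-r_+$ are $0$ and $s+\alpha$.

*The case $\alpha=0$.* Here $\omega$ is real. We show that the solution $W=1+O(y)$ contains a term $y^2\log|y|$.

For $s=2$, the first two Taylor coefficients of (15) show that a power series solution would require
$$(\lambda+2-2i\omega r_+)(\lambda-6i\omega r_+)+6i\omega d=0.$$
The real part says $\lambda(\lambda+2)=12\omega^2r_+^2$. If $\omega\ne0$, the imaginary part says $\lambda=-3M/(2r_+)\in(-2,0)$, which is incompatible with this. If $\omega=0$, then $\lambda>0$, which is also incompatible.

For $s=-2$, the map $W\mapsto e^{2i\int K/\Delta}\overline W$ takes solutions to solutions of the $s=2$ equation with constant $\lambda+4$. Since $K/\Delta$ is smooth when $\alpha=0$, the same conclusion holds.

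*Regularity at the horizon.* If $s=2$, (13) says $U\in H^3$. A non-analytic solution contains a singular term $|y|^{2+\alpha}$, or $y^j\log|y|$ with $j\le2$. These are not in $H^3$. So $U$ is analytic on each side of $r_+$ and $C^2$ across it. A nonzero analytic solution vanishes at $r_+$ to order at most 2.

If $s=-2$, the exponents of $W$ are $2$ and $\alpha$. For $\alpha\ne0$ the second is excluded by $W\in H^1$. For $\alpha=0$ it is excluded by the logarithm, since (13) then says $W\in H^3$. So $U$ is analytic on each side. It is continuous across $r_+$, because $\mathsf D^2W\in H^1$ has one-sided limits $(2-\alpha)(1-\alpha)d^2U(r_+)$. A nonzero analytic solution does not vanish at $r_+$.

In both cases it now suffices to prove $U=0$ in $r>r_+$.

*The case $\omega\ne0$.* Let $r^*$ be the tortoise coordinate. In normalized coordinates, $r^{-3}W$ is the sum of an outgoing solution and an incoming one. The outgoing solution has an asymptotic series in $1/r$. The incoming solution has leading term a multiple of $e^{-2i\omega r^*}r^{s-2}$.

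A nonzero incoming part makes $|\partial_r\mathcal G|$ bounded below, contrary to (14). So $U$ is outgoing, and it vanishes by mode stability.

*The case $\omega=0$.* By the discussion above, the solutions analytic at $r_+$ form a one-dimensional space. The operator in (15) is triangular on polynomials, with diagonal entries $n(n+1-2s)-\lambda$. The first entry to vanish has $n=\ell+s$.

So $U$ is a polynomial of degree $\ell+s$, and $W$ has degree $\ell+2\ge4$. This contradicts (14). ∎

**Lemma 10.** For every $\eta>0$ there are $R\ge\max(R_1,2R_0)$ and $C_\eta$ such that, for all $\operatorname{Im}\omega\ge0$,
$$\|\psi\|^2_{L^2(r<R_1)}\le\eta\|\psi\|^2_{\mathcal Y_R}+C_\eta\langle\omega\rangle^{-4}\|\mathcal P_K(\omega)\psi\|^2_{H^{-2}(r_0<r<R)}.$$

*Proof.* Suppose the inequality fails for $R=C_\eta=n$, for every $n$, and normalize its left side to 1. By Rellich's theorem, a subsequence converges in $L^2$ on bounded sets to some $\psi\ne0$ with $\|\psi\|^2_{\mathcal Y_\infty}\le1/\eta$.

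If $|\omega_n|\to\infty$ along a subsequence, divide (W) by $\omega_n^2$ and pass to the limit. This gives $g_K^{\tau\tau}\psi=0$, a contradiction. Otherwise a subsequence of $\omega_n$ converges, and the limit contradicts Lemma 9. ∎

## 7. Proof of Theorem 1

Put $Z(t)=\int_{\tau\le t,\,r\le R_1}|\phi|^2$. Apply Proposition 8 on each interval $[\tau_1,t]$. It gives $\mathbf E(t)\lesssim\mathbf D+Z(t)$, and hence, for a fixed $\gamma\ge1$,
$$Z'\le\gamma(\mathbf D+Z).\tag{16}$$
By Lemmas 5, 6 and 7(b), if $\epsilon\log R\le1$, then
$$\int_{\tau_1}^t\|\phi\|_{\mathcal Y_R}^2\le C_1Z(t)+C_R\mathbf D,\tag{17}$$
with $C_1$ independent of $R$.

We claim that $Z(\tau_2)\lesssim\mathbf D$. Let $\Lambda$ be large and put $t_*=\Lambda+\gamma\Lambda^2$. If $\tau_2-\tau_1\le t_*$, the claim follows from (16).

Otherwise define $\vartheta$ as follows. Let $\vartheta=0$ up to time $\tau_2-t_*$. Let $\vartheta'$ then increase with slope $\Lambda^{-2}$ until it reaches $\gamma$ at time $\tau_2-\Lambda$, and let it stay constant afterwards. Put
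$$Z_\vartheta=\int e^{-2\vartheta}Z'\,d\tau,\qquad\mathbf Y=\int e^{-2\vartheta}\|\phi\|^2_{\mathcal Y_R}.$$
The weight is nonincreasing, so integrating (17) against it gives
$$\mathbf Y\le C_1Z_\vartheta+C_R\mathbf D.\tag{18}$$

Choose $\chi_j(\tau)$ with $\sum\chi_j^2=1$, supported in intervals of length $2\Lambda$ with bounded overlap, and with derivatives $O(\Lambda^{-1})$. On the $j$-th interval, $e^{-\vartheta}$ is comparable to a constant multiple of $e^{-\gamma_j\tau}$ for some $0\le\gamma_j\le\gamma$. The comparison constants are absolute. Also choose $\zeta\in C_c^\infty(\tau_1,\tau_2)$ equal to 1 on $[\tau_1+1,\tau_2-1]$.

Apply Lemma 10 to the Fourier–Laplace transform of $\zeta\chi_j\phi$ on the line $\operatorname{Im}\omega=\gamma_j$. We have
$$\mathcal P_K(\zeta\chi_j\phi)=\zeta\chi_j(N,T)+\zeta\chi_j(\mathcal P_K-\mathcal P)\phi+[\mathcal P_K,\zeta\chi_j]\phi.$$
The last two operators have order at most 2, so they map $L^2$ to $H^{-2}_\tau H^{-2}_x$. Their norms are $O_R(\epsilon+\Lambda^{-1})$, apart from terms supported where $\zeta\ne1$. Plancherel's theorem and summation over $j$ give
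$$Z_\vartheta\le C_2\eta\,\mathbf Y+C'_\eta\Big(\mathbf D+(\epsilon^2+\Lambda^{-2})\mathbf Y+\int_{\zeta\ne1}e^{-2\vartheta}\|\phi\|^2_{L^2(r<R)}\Big),\tag{19}$$
where $C_2$ is absolute.

By (16), the part of the last integral near $\tau_1$ is $O_R(\mathbf D)$. The part near $\tau_2$ is at most a constant depending on $R$ times
$$e^{-2\vartheta(\tau_2)}(\mathbf D+Z(\tau_2))\le e^{-\gamma\Lambda}e^{-2\vartheta(\tau_2-\Lambda)}\big(\mathbf D+Z(\tau_2-\Lambda)\big)\le e^{-\gamma\Lambda}(\mathbf D+Z_\vartheta).$$

Choose $\eta$ with $C_1C_2\eta\le1/4$. This fixes $R$ and $C'_\eta$. Then take $\Lambda$ large, $\epsilon$ small and $R_*\ge R$. Inequalities (18) and (19) give $Z_\vartheta\lesssim\mathbf D$. Hence $Z(\tau_2-t_*)\lesssim\mathbf D$, and (16) proves the claim.

Proposition 8 now gives $\mathbf X\lesssim\mathbf D$. Lemmas 5 and 6 bound the remaining terms of the theorem. Under (H4), the last term in (5) is $O(\epsilon^2\sup\mathbf E)$, which gives the bound on $\partial_r\phi_2$. ∎

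## 8. Proofs of Corollary 2 and Proposition 3

### Proof of Corollary 2

The regular triplet of [S1, §4.1] identifies its horizontal tensors isometrically with sections of our fixed bundle. The connection form becomes, up to sign, $\epsilon_{ijk}x^kM^j_{i\alpha}$ in the notation of [S1].

Let $\mu$ be a small multiple of $\tau^{-1-\delta_{dec}/2}$. The assumptions of [S1, §4.2.3] give $|\Gamma_g|\lesssim\epsilon r^{-2}w$ and $|\Gamma_b|\lesssim\epsilon r^{-1}w^2$, with 15 weighted derivatives. In our frame they read as follows.

- The components $h^{\tau i},h^{AB}$ have size $r\Gamma_g$, the components $h^{ri}$ have size $r\Gamma_b$, and $|h^{\tau\tau}|\lesssim\epsilon r^{-2}$.
- The perturbation of the connection has size $\Gamma_g$ along $e_4$, and size $\Gamma_b$ along $e_3$ and $e_A$. Also $\partial_r=O(1)e_4+O(r^{-2})e_3+O(r^{-1})e_A$.
- The pair $(l^\tau,l^i)$ has size $(r\Gamma_g,r\Gamma_b)$ for $e_3$, and $(\epsilon r^{-2},r\Gamma_g)$ for $e_4$.

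On $I$ all these quantities are $O(\epsilon\mu)$. Thus (H1)–(H4) hold with $\epsilon$ replaced by $C\epsilon$.

Our energy and fluxes are equivalent to those of [S1]. Our bulk terms, including $\int_{r\in I}|\partial_r\phi|^2$, dominate its Morawetz norm $\mathbf M_\delta$. The last term of $\mathbf D$ is controlled by either alternative in the minimum defining $\mathcal N_\delta$: the first by Cauchy–Schwarz, the second after absorption into $\sup\mathbf E$. This proves the case $k=0$.

For $1\le k\le14$ we use intermediate results of [S1]. If $\tau_2-\tau_1\le10$, the local energy estimate of [S1, §4.2.7] suffices.

Otherwise, [S1, §4.3.4, Step 1] proves the asserted inequality for every $k\le14$, but with additional terms of order zero on the right. These are $\mathbf{EMF}[\phi]$ and the energy, Morawetz and flux norms of an auxiliary extension of $\phi$. As in Step 2 there, the estimates of [S1, §4.3.2] and the Kerr estimate at the end of [S1, §4.3.3] bound these terms by
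$$\mathbf{EMF}[\phi]+\mathbf F_{\Sigma_{*,c_*/2}}[\phi]+\int r^{1+\delta}|N|^2.$$
Apply Theorem 1 once with outer boundary $\Sigma_*$ and once with outer boundary $\Sigma_{*,c_*/2}$. This bounds the last expression by the right side of the corollary for $k=0$. ∎

### Proof of Proposition 3

Let $\Omega_0=1/(3\sqrt3M)$. Let $\chi(r)$ be supported in $I$ and equal to 1 near $3M$. Take $b=l=0$ and
$$h=-\epsilon\tau^{-1}\zeta\,\partial_\tau\otimes\partial_\tau,\qquad\zeta=\chi(r)\sin\theta\,\sin(\varphi-\Omega_0\tau).$$

Consider the photon orbit $r=3M$, $\theta=\pi/2$, $\varphi=\Omega_0\tau$, with momentum $\xi=e(-d\tau+\Omega_0^{-1}d\varphi)$. Along it, $\zeta=0$ and $d\zeta=(\Omega_0/e)\xi$. Hamilton's equations for $g^{-1}$ therefore preserve the curve and give
$$\dot\tau=6e,\qquad\dot\xi=\epsilon\tau^{-1}\Omega_0e\,\xi.$$
Hence $e(\tau)=e(1)\,\tau^{\epsilon\Omega_0/6}$, which is unbounded.

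Fix $\tau_1=1$ and $\tau_2$. Take a Gaussian beam $\phi_2=\lambda^{-1/4}\mathsf a\,e^{i\lambda\mathsf S}$ along this null geodesic, in a gauge in which the connection form vanishes on the tangent vector of the geodesic. By [Sb], as $\lambda\to\infty$ we have $P_2\phi_2\to0$ in $L^2$, and the energy of $\phi_2$ becomes comparable to $e(\tau)$. The comparison constants do not depend on $\tau_2$.

The geodesic is not principal, so $L\mathsf S\ne0$ near it. Put
$$\phi_1=\frac{\iota\,\phi_2}{i\lambda L\mathsf S},\qquad\phi_0=0.$$
Then $\phi_2\to0$ in $L^2$, $\phi_1\to0$ in $H^1$, and $P_1\phi_1\to0$ in $L^2$. The leading terms of (T) cancel. So $N\to0$ in $L^2$ and $T\to0$ in $H^1$.

Consequently $\liminf_{\lambda\to\infty}\mathbf E(\tau_2)/\mathbf D\gtrsim\tau_2^{\epsilon\Omega_0/6}$. Letting $\tau_2\to\infty$ proves the proposition. ∎

## References

- [AMPW] L. Andersson, S. Ma, C. Paganini, B. Whiting, *Mode stability on the real axis*, J. Math. Phys. 58 (2017).
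- [D1] S. Dyatlov, *Asymptotics of linear waves and resonances with applications to black holes*, Comm. Math. Phys. 335 (2015).
- [D2] S. Dyatlov, *Spectral gaps for normally hyperbolic trapping*, Ann. Inst. Fourier 66 (2016).
- [DHR] M. Dafermos, G. Holzegel, I. Rodnianski, *Boundedness and decay for the Teukolsky equation on Kerr spacetimes I*, Ann. PDE 5 (2019).
- [DR] M. Dafermos, I. Rodnianski, *A new physical-space approach to decay for the wave equation with applications to black hole spacetimes*, arXiv:0910.4957.
- [DV] K. Datchev, A. Vasy, *Propagation through trapped sets and semiclassical resolvent estimates*, Ann. Inst. Fourier 62 (2012).
- [G] P. Gérard, *Microlocal defect measures*, Comm. PDE 16 (1991).
- [H1] P. Hintz, *Normally hyperbolic trapping on asymptotically stationary spacetimes*, arXiv:1811.07843.
- [H2] P. Hintz, *(Non-)Linear waves on asymptotically flat spacetimes. II*, arXiv:2606.28008.
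- [K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
- [LT] H. Lindblad, M. Tohaneanu, *A local energy estimate for wave equations on metrics asymptotically close to Kerr*, arXiv:2004.05664.
- [Ma] S. Ma, *Uniform energy bound and Morawetz estimate for extreme components of spin fields in the exterior of a slowly rotating Kerr black hole II*, Comm. Math. Phys. 377 (2020).
- [Mi] P. Millet, *Optimal decay for solutions of the Teukolsky equation on the Kerr metric for the full subextremal range*, arXiv:2302.06946.
- [MS1] S. Ma, J. Szeftel, *Energy-Morawetz estimates for the wave equation in perturbations of Kerr*, arXiv:2410.02341.
- [MS2] S. Ma, J. Szeftel, *Energy-Morawetz estimates for Teukolsky equations in perturbations of Kerr*, arXiv:2603.23437.
- [MST] J. Metcalfe, J. Sterbenz, D. Tataru, *Local energy decay for scalar fields on time dependent non-trapping backgrounds*, Amer. J. Math. 142 (2020).
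- [S1] J. Szeftel, *Teukolsky equations in perturbations of Kerr*, arXiv:2609.40315.
- [S2] J. Szeftel, *Kerr stability in the full subextremal range*, arXiv:2609.40068.
- [Sb] J. Sbierski, *Characterisation of the energy of Gaussian beams on Lorentzian manifolds*, Anal. PDE 8 (2015).
- [ST] Y. Shlapentokh-Rothman, R. Teixeira da Costa, *Boundedness and decay for the Teukolsky equation on Kerr in the full subextremal range*, arXiv:2007.07211 and arXiv:2302.08916.
- [TdC] R. Teixeira da Costa, *Mode stability for the Teukolsky equation on extremal and subextremal Kerr spacetimes*, Comm. Math. Phys. 378 (2020).
- [W] B. Whiting, *Mode stability of the Kerr black hole*, J. Math. Phys. 30 (1989).
- [WZ] J. Wunsch, M. Zworski, *Resolvent estimates for normally hyperbolic trapped sets*, arXiv:1003.4640.
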